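\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Rakhmanov's theorem\\[1mm]
on Angelesco Hermite--Pad\'e polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f_1,\dots,f_s$ be analytic functions with finitely many branch points.
E.~A.~Rakhmanov showed that, under the Angelesco condition, the zeros of their
first kind Hermite--Pad\'e polynomials are distributed according to the
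solution of a vector max--min energy problem.

We give a short proof that uses neither orthogonality relations nor the
Gonchar--Rakhmanov--Stahl theorem. We subtract the equilibrium potentials from
the exponential growth rates of the remainder and of the polynomials. The
largest of the $s+1$ differences turns out to be subharmonic across the cuts,
and so it is constant by Liouville's theorem. The two facts that we need about
the extremal compact set are derived directly from its definition.

Bibliography: 20 items.
\end{abstract}

\section{Introduction.}

\subsection{Statement of the main theorem.}

Let $\vec f=(f_1,\dots,f_s)$ be a vector of functions holomorphic at infinity.
Its \emph{Hermite--Pad\'e polynomials of the first kind} are any polynomials
$q_{n,0},\dots,q_{n,s}$ of degree at most $n$, not all zero, such that
\begin{equation}\label{HP}
R_n:=q_{n,0}+q_{n,1}f_1+\dots+q_{n,s}f_s=O(z^{-ns-s}),\qquad z\to\infty .
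\end{equation}
Counting zeros with multiplicities, we put
$$
\mu_{n,k}=\frac1n\sum_{q_{n,k}(\zeta)=0}\delta_\zeta .
$$

We write $f\in\mc A$ if there is a finite set $e(f)\subset\CC$ such that the
germ $f$ at infinity continues along every path in $\ol\CC\setminus e(f)$ and
is not single valued there. A point of $e(f)$ is a \emph{branch point} if some
branch of $f$ changes after a small circuit around it. No restriction is placed
on the growth of $f$ near $e(f)$.

Let $\mc F(f)$ be the class of compact sets $F\subset\CC$ with the following
properties: $F$ has connected complement; $F$ has finitely many components,
each containing at least two branch points; and $f$ is single valued outside
$F$, that is, holomorphic in $\ol\CC\setminus(F\cup e(f))$. The last
convention is discussed in section~\ref{poles}.

For $\vec F=(F_1,\dots,F_s)$ with $F_k\in\mc F(f_k)$, and for unit measures
$\mu_k$ on $F_k$, set
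$$
\mc E(\vec\mu)=\sum_{i,j=1}^s a_{ij}\int U^{\mu_i}\,d\mu_j,
\qquad \mc E[\vec F]=\inf_{\vec\mu}\mc E(\vec\mu).
$$
Here $U^\mu(z)=-\int\log|z-\xi|\,d\mu(\xi)$, $a_{ii}=2$, and $a_{ij}=1$ for
$i\ne j$. It is classical that $\mc E$ is weakly lower semicontinuous and has
exactly one minimizer, the \emph{equilibrium measure} of $\vec F$; see
\cite{GR81} and \cite[Chapter~5]{NS}. We use this only for disjoint $F_k$.

\begin{definition}
The vector $\vec f$, with $f_k\in\mc A$, satisfies the \emph{Angelesco
condition} if the maximum of $\mc E[\vec F]$ over all $F_k\in\mc F(f_k)$ is
attained at some $\vec\Gamma=(\Gamma_1,\dots,\Gamma_s)$ with pairwise disjoint
components.
\end{definition}

We fix such a $\vec\Gamma$ and denote its equilibrium measure by
$\vec\lambda=(\lambda_1,\dots,\lambda_s)$. Our purpose is to prove the main
theorem of \cite{Rak18}.

\begin{thm}[Rakhmanov]\label{thm1}
Let $\vec f$ satisfy the Angelesco condition. Then, for any choice of the
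polynomials in \eqref{HP} and for $k=1,\dots,s$, we have $q_{n,k}\not\equiv0$
for large $n$, and
$$
\mu_{n,k}\overset{*}{\to}\lambda_k\qquad\text{as }n\to\infty .
$$
\end{thm}

\subsection{Remarks. Generalizations.}

\subsubsection{Asymptotics of the polynomials and of the remainder.}
Throughout the paper
$$
\lambda=\sum\lambda_k,\quad S_k=\supp\lambda_k,\quad
\Gamma=\bigcup\Gamma_k,\quad e=\bigcup e(f_k),\quad
\Omega=\CC\setminus(\Gamma\cup e).
$$
A finite disjoint union of compact sets with connected complements has
connected complement, so $\Omega$ is a domain.

Each $\lambda_k$ is the scalar equilibrium measure of $\Gamma_k$ in the
continuous field $\frac12\sum_{j\ne k}U^{\lambda_j}$. By Frostman's conditions
\cite[Theorem~I.1.3]{ST} there are constants $w_k$ such that the functions
$$
g_0=U^\lambda,\qquad g_k=w_k-U^{\lambda_k}\quad(k=1,\dots,s)
$$
satisfy
\begin{equation}\label{Eq}
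g_0\ge g_k\ \text{ on }\Gamma_k,\qquad g_0=g_k\ \text{ on }S_k .
\end{equation}
There is no exceptional set, because a nondegenerate continuum is not thin at
any of its points \cite[\S3.8]{Ran}. By \eqref{Eq} the restriction of
$U^{\lambda_k}$ to $S_k$ is continuous. Hence all $g_j$ are continuous in
$\CC$ \cite[Theorem~3.1.3]{Ran}.

Fix $\rho$ with $\Gamma\cup e\subset\{|z|<\rho\}$. By \eqref{HP} the
polynomials $q_{n,1},\dots,q_{n,s}$ are not all zero, so we may normalize them
by
\begin{equation}\label{Norm}
\max_{1\le k\le s}\ \max_{|z|=\rho}|q_{n,k}(z)|=1 .
\end{equation}
The proof of theorem~\ref{thm1} also gives the following; compare
\cite[Theorems 2 and 3]{Rak18}.

\begin{thm}\label{thm2}
Under the Angelesco condition and \eqref{Norm} there is a constant $c$ such
that, for $k=1,\dots,s$,
$$
\tfrac1n\log|q_{n,k}|\to g_k+c\ \text{ in }L^1_\loc(\CC),\qquad
\tfrac1n\log|R_n|\to g_0+c\ \text{ in }L^1_\loc(\Omega).
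$$
\end{thm}

Unequal degrees, and compact sets that are only assumed to have the
$S$-property, are covered by the same proof; see section~\ref{gen}.

\subsubsection{Single valued singular points.}\label{poles}
In \cite{Rak18} the requirement that $F$ make $f$ single valued is written as
$f\in H(\CC\setminus F)$. This gives exactly our class $\mc F(f)$, unless some
branch of $f$ has a pole or a single valued essential singularity. If it has
one, the formula should not be taken literally, since it would force the cuts
to pass through that point.

For example, let $s=1$ and $f=(z^2-1)^{-1/2}+(z-2)^{-1}$. The literal reading
gives the extremal set $[-1,2]$. But $q_{n,1}$ is orthogonal with respect to a
positive measure on $[-1,1]\cup\{2\}$, so it has at most one zero in $(1,2)$,
and the theorem would fail. With our convention the extremal set is $[-1,1]$.

The convention is used only in lemma~\ref{lem2}, which says that $f_k$ has a
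nonzero jump on the arcs of $S_k$. So our proof also covers the literal class
whenever these jumps are nonzero. The argument of \cite{Rak18} needs this as
well (Condition~3 in section~3.1 there).

\subsection{Methods.}

\subsubsection{Earlier proofs.}
The proof in \cite{Rak18} follows the method of H.~Stahl \cite{St86} and of
A.~A.~Gonchar and Rakhmanov \cite{GR87}. One assumes a wrong limit
distribution and constructs test polynomials that violate the orthogonality
relations. This requires a modification of the two main lemmas of \cite{GR87},
which bound oscillating integrals from below. It also requires balayage, a
perturbation of the masses of the $\lambda_k$, and continuity of the extremal
set with respect to these masses. None of these steps occurs below.

The idea of replacing orthogonality by continuation of the remainder through
the cut goes back to J.~Nuttall \cite{Nu84} and Stahl \cite{St87}; see also
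\cite{KPSC}. The closest work to ours is that of S.~P.~Suetin. In \cite{Su22}
he proves the case $s=1$ by the maximum principle, for algebraic functions with
square root branch points whose extremal set consists of disjoint arcs. In
\cite{Su24} he treats a class of systems $1,f,f^2$. These proofs need the
function to be meromorphic in a whole neighborhood of the lifted cut on an
associated Riemann surface, which is false for general $f\in\mc A$.

\subsubsection{The present proof.}
The new step is lemma~\ref{lem3}. We stay in the plane and form one function
$V$, the largest deviation of the growth rates of $R_n,q_{n,1},\dots,q_{n,s}$
from $g_0,g_1,\dots,g_s$. Its subharmonicity is a local matter. Since $V$ is
bounded above, any finite set may be ignored, so branch points, endpoints and
junctions of the cuts need no analysis.

Turning linear identities into identities between maxima of subharmonic
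functions is a device used in value distribution theory by A.~E.~Eremenko and
M.~L.~Sodin \cite{ES}. The passage from $R_n,q_{n,k}$ to the two continuations
of $R_n$ is a crude form of the opening of lenses in the Riemann--Hilbert
method; see, e.g., \cite{AKV}.

Section~3 contains the geometry. Its variational method is due to
E.~A.~Perevoznikova and Rakhmanov \cite{PR} and was developed in
\cite{MR,Rak12,MS}. General results on subharmonic functions with piecewise
holomorphic derivative are in \cite{BBB}. We need only a simple local
statement, and we prove it in full.

\section{Proof of theorem \ref{thm1}.}

\subsection{Basic lemmas.}
The following two lemmas are proved in section~3.

\begin{lemma}\label{lem1}
There is a finite set $E\supset e$ with the following property. Every
$\zeta\in\Gamma_k\setminus E$ has a neighborhood $D$, disjoint from $E$ and
from the other $\Gamma_j$, and a conformal coordinate $x+iy$, vanishing at
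$\zeta$, in which $D$ is a disc centered at $0$ and one of the following holds:

{\rm(a)} $g_0-g_k=\const+x$ in $D$, and $S_k\cap D=\varnothing$;

{\rm(b)} $g_0-g_k=-|x|$ in $D$, and $S_k\cap D=\Gamma_k\cap D=\{x=0\}$.
\end{lemma}

In particular $S_k$ has zero area. It is an infinite set, since $\lambda_k$
has finite energy. In case (b) we put $D^\pm=\{\pm x>0\}\subset\Omega$ and
denote by $f_k^\pm$ the continuation of $f_k$ from $D^\pm$ to $D$.

\begin{lemma}\label{lem2}
In case {\rm(b)} we have $f_k^+\not\equiv f_k^-$.
\end{lemma}

\subsection{Growth rates.}
In the rest of section~2 we identify functions that agree almost everywhere
with respect to area, and we count the constant $-\infty$ as subharmonic.
Subharmonicity remains a local property, since two subharmonic functions that
agree a.e.\ agree everywhere. We use three standard facts.

\smallskip
(i) Let a sequence of subharmonic functions in a domain be locally uniformly
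bounded above. Then its upper limit is subharmonic \cite[Theorem~3.4.3]{Ran}.
Moreover, some subsequence either tends to $-\infty$ locally uniformly, or
converges in $L^1_\loc$ and a.e.\ \cite[Theorem~4.1.9]{Ho}.

(ii) \emph{Maximum principle.} If $v\le c$ is subharmonic in a domain and
$v=c$ on a set of positive area, then $v=c$ in the domain.

(iii) \emph{Liouville's theorem.} A function that is subharmonic and bounded
above outside a finite subset of $\CC$ is constant \cite[\S3.6]{Ran}.
\smallskip

The polynomial $-q_{n,0}$ is the polynomial part of $\sum_{k\ge1}q_{n,k}f_k$
at infinity. By \eqref{Norm} and Cauchy's inequalities, $q_{n,0}$ and $R_n$
are $O(n)$ on $|z|=\rho$. Put $\ell(z)=\log^+(|z|/\rho)$. The maximum modulus
principle gives
\begin{equation}\label{Est}
|q_{n,j}|\le Cn\exp(n\ell)\ \text{ in }\CC,\qquad
|R_n|\le Cn\exp(-ns\ell)\ \text{ for }|z|\ge\rho ,
\end{equation}
where $j=0,\dots,s$.

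Take any infinite set of indices $n$. Choose in it a subsequence $\Lambda$
along which each sequence $\frac1n\log|q_{n,k}|$ in $\CC$, and the sequence
$\frac1n\log|R_n|$ in $\Omega$, behaves in one of the two ways described
in~(i). For any sequence of functions $h_n$ write
$$
L(h_n)(z)=\limsup_{n\in\Lambda}\tfrac1n\log|h_n(z)| .
$$
Clearly $L(a_n+b_n)\le\max(L(a_n),L(b_n))$, and a nonzero factor independent
of $n$ does not affect $L$. Hence, for any finite function $\varphi$
independent of $n$,
\begin{equation}\label{Max}
\max\bigl(L(a_n+\varphi b_n),L(b_n)\bigr)=\max\bigl(L(a_n),L(b_n)\bigr).
\end{equation}

The set $\Gamma_k\setminus S_k$ may have positive area. We put $f_k=0$ on
$\Gamma_k$, so that $R_n$ is defined in all of $\CC\setminus e$. Now let
$$
u_0=L(R_n),\qquad u_k=L(q_{n,k})\quad(k=1,\dots,s),
$$
$$
v_j=u_j-g_j\quad(j=0,\dots,s),\qquad V=\max(v_0,v_1,\dots,v_s).
$$
By (i), $v_0$ is subharmonic in $\Omega$, and $v_k$ is subharmonic in
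$\CC\setminus S_k$ for $k\ge1$.

\subsection{The largest deviation is constant.}

\begin{lemma}\label{lem3}
The function $V$ is equal to a finite constant $c$.
\end{lemma}

\begin{proof}
By \eqref{Est} we have $u_k\le\ell$ for $k\ge1$ and $u_0\le-s\ell$. (For
$|z|<\rho$ the last bound uses only that the numbers $f_k(z)$ do not depend on
$n$.) The functions $g_k-\ell$ and $g_0+s\ell$ are bounded, so $V$ is bounded
above. By \eqref{Norm} the sequences $\frac1n\log|q_{n,k}|$, $k\ge1$, cannot
all tend to $-\infty$ locally uniformly, so $V\not\equiv-\infty$.

By (iii) it suffices to prove that $V$ is subharmonic in $\CC\setminus E$. It
is so in $\Omega$. Let $D$ be a neighborhood from lemma~\ref{lem1}. The
functions $v_j$ with $j\ne0,k$ are subharmonic in $D$, so we need only
consider $\max(v_0,v_k)$.

\emph{Case} (a). The set $D'=D\cap\{g_0<g_k\}$ is connected or empty, and by
\eqref{Eq} it does not meet $\Gamma$. Let $f_k^*$ be the continuation of $f_k$
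from $D'$ to $D$; take $f_k^*=0$ if $D'$ is empty. Replacing $f_k$ by $f_k^*$
in $R_n$, we get a function $R_n^*$ holomorphic in $D$. Put $u^*=L(R_n^*)$. We
claim that
\begin{equation}\label{A}
\max(v_0,v_k)=\max(u^*-g_0,\,v_k)\quad\text{in }D.
\end{equation}
On $D'$ this holds because $u^*=u_0$. On $D\setminus D'$ we have
$u_k-g_0\le v_k$, so $u_k-g_0$ may be inserted in both maxima. Then \eqref{A}
follows from $\max(u_0,u_k)=\max(u^*,u_k)$, which is \eqref{Max} for
$R_n^*=R_n+(f_k^*-f_k)q_{n,k}$. The right side of \eqref{A} is subharmonic,
since $g_0$ and $g_k$ are harmonic in $D$.

\emph{Case} (b). The function $g_0+g_k=w_k+\sum_{j\ne k}U^{\lambda_j}$ is
harmonic in $D$. Hence so are $g^\pm=\frac12(g_0+g_k\mp x)$, and
$$
g^\pm=g_0,\qquad g^\mp=g_k=g_0+|x|\qquad\text{on }D^\pm .
$$
Replacing $f_k$ by $f_k^\pm$ in $R_n$, we get functions $R_n^\pm$ holomorphic
in $D$. The functions $v^\pm=L(R_n^\pm)-g^\pm$ are subharmonic in $D$. On
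$D^\pm$ we have
$$
R_n^\pm=R_n,\qquad R_n^\mp=\mp(f_k^+-f_k^-)\,q_{n,k}+R_n .
$$
By lemma~\ref{lem2} the factor $f_k^+-f_k^-$ has only isolated zeros. So
\eqref{Max} gives $\max(L(R_n^\mp),u_0)=\max(u_k,u_0)$ on $D^\pm$. Subtracting
$g_k$, we obtain
\begin{equation}\label{B}
v^\pm=v_0,\qquad
\max(v^\mp,\,v_0-|x|)=\max(v_k,\,v_0-|x|)\qquad\text{on }D^\pm .
\end{equation}
Taking the maximum of each side of the second identity with $v_0$, we find
\begin{equation}\label{C}
\max(v_0,v_k)=\max(v^+,v^-)\quad\text{in }D,
\end{equation}
and the right side is subharmonic.
\end{proof}

\subsection{Proof of theorems \ref{thm1} and \ref{thm2}.}
We show that every $v_j$ equals $c$. Let $D$ be a neighborhood of type (b) of
a point of $S_k\setminus E$. By \eqref{C} we have $v^\pm\le c$ in $D$. Since
$v_0-|x|<c$ on $D^\pm$, it follows from \eqref{B} that
\begin{equation}\label{Iff}
v_k=c\iff v^\mp=c\qquad\text{at almost every point of }D^\pm .
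\end{equation}

At least one $v_j$ equals $c$ on a subset of $\Omega$ of positive area, and
hence in all of $\Omega$ by (ii). Suppose that $j=k\ge1$, and take $D$ as
above. By \eqref{Iff}, $v^-=c$ on $D^+$, and by (ii) on all of $D$. Then
$v_0=v^-=c$ on $D^-$. So in every case $v_0=c$ in $\Omega$.

Now let $k\ge1$ and $D$ of type (b) be arbitrary. We have $v^\pm=v_0=c$ on
$D^\pm$, hence $v^\pm=c$ in $D$, and $v_k=c$ in $D$ by \eqref{Iff}. Each
component of $\CC\setminus S_k$ has infinitely many boundary points, so it
meets such a $D$. By (ii), $v_k=c$ in $\CC\setminus S_k$, that is, a.e.\ in
$\CC$.

By the choice of $\Lambda$, both limits in theorem~\ref{thm2} now hold along
$\Lambda$. We apply $\frac1{2\pi}\Delta$ to the first one and obtain
$\mu_{n,k}\to\lambda_k$ as distributions. Since
$\mu_{n,k}(\CC)\le1=\lambda_k(\CC)$, this is weak convergence. Every infinite
set of indices contains such a $\Lambda$, so theorem~\ref{thm1} is proved.

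For theorem~\ref{thm2} it remains to see that $c$ does not depend on
$\Lambda$. Let $M=\max_{k\ge1}\max_{|z|=\rho}g_k$. From $g_k+c\le\ell$ we get
$M+c\le0$. By Hartogs' lemma \cite[Theorem~4.1.9]{Ho}, the upper limit along
$\Lambda$ of $\max_{|z|=\rho}\frac1n\log|q_{n,k}|$ is at most
$\max_{|z|=\rho}(g_k+c)$. So \eqref{Norm} gives $M+c\ge0$, and $c=-M$. \qed

\section{Extremal compact set $\vec\Gamma$.}

\subsection{Proof of lemma \ref{lem1}.}

\subsubsection{Variation of the energy.}
Let $h\in C_c^\infty(\CC)$ be a complex function vanishing on $e$. For small
real $t$ the maps $\phi_t(z)=z+th(z)$ form an isotopy of the sphere that fixes
$e$ and $\infty$. By the monodromy theorem, $\phi_t(\Gamma_k)\in\mc F(f_k)$.
Put
$$
H(\xi,\eta)=\frac{h(\xi)-h(\eta)}{\xi-\eta},\qquad
J(\vec\mu)=\sum_{i,j}a_{ij}\iint H\,d\mu_i\,d\mu_j .
$$
The kernel $H$ is bounded, and
$|\phi_t(\xi)-\phi_t(\eta)|=|\xi-\eta|\,|1+tH|$. So, uniformly over measures
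$\vec\mu$ of finite energy on $\vec\Gamma$, the image measures satisfy
$$
\mc E(\phi_t\vec\mu)=\mc E(\vec\mu)-t\Re J(\vec\mu)+O(t^2).
$$
Choose $\vec\mu^{\,t}$ on $\vec\Gamma$ so that $\phi_t\vec\mu^{\,t}$ is the
equilibrium measure of $\phi_t\vec\Gamma$. Maximality of $\vec\Gamma$ gives
$\mc E(\phi_t\vec\mu^{\,t})\le\mc E(\vec\lambda)$, and therefore
\begin{equation}\label{Var}
0\le\mc E(\vec\mu^{\,t})-\mc E(\vec\lambda)\le t\Re J(\vec\mu^{\,t})+O(t^2).
\end{equation}
By lower semicontinuity and uniqueness of the minimizer,
$\vec\mu^{\,t}\to\vec\lambda$ weakly as $t\to0$. The kernel $H$ is continuous
off the diagonal, and the $\lambda_j$ have no atoms, so
$J(\vec\mu^{\,t})\to J(\vec\lambda)$. Since $t$ may have either sign,
\eqref{Var} yields $\Re J(\vec\lambda)=0$. Replacing $h$ by $ih$, we conclude
that $J(\vec\lambda)=0$.

\subsubsection{Equation for the gradient.}
Let $m$ denote area, and put
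$$
C_j(z)=\int\frac{d\lambda_j(\xi)}{z-\xi}=-2\partial U^{\lambda_j}(z),
\qquad T=\sum_{i,j}a_{ij}C_iC_j .
$$
The Cauchy--Pompeiu formula gives
$$
H(\xi,\eta)=-\frac1\pi\int\frac{\bar\partial h(z)\,dm(z)}{(z-\xi)(z-\eta)} .
$$
The integral of $|z-\xi|^{-1}|z-\eta|^{-1}$ over a fixed disc is
$O(1+|\log|\xi-\eta||)$, and $\vec\lambda$ has finite energy. By Fubini's
theorem, $C_iC_j\in L^1_\loc$ and
$$
\int T\,\bar\partial h\,dm=-\pi J(\vec\lambda)=0 .
$$
Take $h=P\chi$, where $P(z)=\prod_{a\in e}(z-a)$ and $\chi\in C_c^\infty(\CC)$
is arbitrary. By Weyl's lemma, $PT$ is a.e.\ equal to an entire function.

Fix $k$, and put $W=g_0-g_k$ and $B=\sum_{j\ne k}C_j$. Almost everywhere,
\begin{equation}\label{Q}
(2\partial W)^2=(2C_k+B)^2=2T-B^2-2\sum_{j\ne k}C_j^2 .
\end{equation}
In the domain $\CC\setminus\bigcup_{j\ne k}\Gamma_j$, which contains
$\Gamma_k$, the right side is a.e.\ equal to a meromorphic function $Q_k$ with
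poles only in $e$. We have $Q_k\not\equiv0$, since $Q_k\sim(s+1)^2z^{-2}$ at
infinity. Let $E$ consist of $e$ and, for every $k$, the finitely many zeros
of $Q_k$ on $\Gamma_k$.

\subsubsection{Local form of the potential.}\label{local}
Near $\zeta\in\Gamma_k\setminus E$ use the coordinate
$x+iy=\int_\zeta^z\sqrt{Q_k}\,dz$, and let $D$ be a small coordinate disc. The
distributional gradient of $W$ is locally integrable, and \eqref{Q} becomes
$(W_x-iW_y)^2=1$. Thus $W_y=0$ and $W_x=\pm1$ a.e. So $W$ depends on $x$
alone. Being superharmonic, it is a concave function of $x$ with slopes
$\pm1$, and it has at most one corner. After shrinking $D$ and choosing the
sign of the root, we have
$$
W=W(\zeta)+x\qquad\text{or}\qquad W=W(\zeta)-|x| .
$$
In $D$ we have $-\Delta W=4\pi\lambda_k$. In the first case, therefore,
$S_k\cap D=\varnothing$, which is (a). In the second case $S_k\cap D=\{x=0\}$.
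Then \eqref{Eq} shows that $W(\zeta)=0$ and that $\Gamma_k$ has no other
points in $D$, which is (b). \qed

\subsection{Proof of lemma \ref{lem2}.}
Suppose that $f_k^+\equiv f_k^-$. Remove from $\Gamma_k$ a short open arc
$\gamma=\{x=0,\ |y|<\delta\}$. The remaining compact set $F$ has connected
complement and at most one more component than $\Gamma_k$, and $f_k$ is single
valued outside $F$.

Any component $K$ of $F$ with fewer than two branch points may be removed as
well. Indeed, surround $K$ by a Jordan curve whose closed interior $G$ meets
$F\cup e(f_k)$ only in $K$. The fundamental group of $G\setminus e(f_k)$ is
generated by $\partial G$ and by simple loops around those punctures that are
not branch points. None of these loops changes the germ of $f_k$ at a base
point on $\partial G$. Hence $f_k$ extends holomorphically to
$G\setminus e(f_k)$.

After all such components are removed, we are left with a set
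$F'\subset\Gamma_k\setminus\gamma$. It is nonempty, because $f_k$ is
multivalued, and it belongs to $\mc F(f_k)$. Replace $\Gamma_k$ by $F'$. The
equilibrium measure of the new vector compact set is carried by $\vec\Gamma$,
and it differs from $\vec\lambda$ because $\lambda_k(\gamma)>0$. By uniqueness
of the minimizer its energy is greater than $\mc E(\vec\lambda)$. This
contradicts the maximality of $\vec\Gamma$. \qed

\subsection{Remarks on generalizations.}\label{gen}

\subsubsection{Compact sets with the $S$-property.}
Let $\Gamma_k\in\mc F(f_k)$ be disjoint, but not necessarily extremal. Suppose
that each $S_k$ consists of a finite set and finitely many open analytic arcs,
on which the two normal derivatives of $W=g_0-g_k$ are equal. Since $W=0$ on
these arcs, $(2\partial W)^2$ continues holomorphically across them. It is
locally integrable, so it has at worst poles at the remaining points of $S_k$.
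Section~\ref{local} then gives lemma~\ref{lem1}. Hence theorems~\ref{thm1}
and~\ref{thm2} hold for $\vec\Gamma$, provided that the jump of $f_k$ vanishes
identically on no subarc of $S_k$. An extension to sets with the $S$-property
is indicated in section~1.1 of \cite{Rak18}.

\subsubsection{Unequal degrees.}
Let $\deg q_{n,k}\le d_{n,k}$ for $k\ge1$, where $d_{n,k}/n\to t_k>0$, and let
$R_n=O(z^{-N})$ with $N=\sum d_{n,k}+s$. Pose the extremal problem, and the
Angelesco condition, for measures of masses $t_k$, and put $\tau=\sum t_k$.
The bounds in lemma~\ref{lem3} become $u_k\le t_k\ell$ and $u_0\le-\tau\ell$,
and $Q_k\sim(\tau+t_k)^2z^{-2}$ at infinity. The rest of the proof is
unchanged, and it gives the zero distribution stated in
\cite[Theorem~4]{Rak18}.

\end{document}
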